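\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\title{A Midpoint Inequality for $p$-harmonic Maps with Small Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of A. Fardoun and R. Regbaoui that a weakly $p$-harmonic map into a small geodesic ball is determined by its boundary values. One test function shows that the energy of such a map is at most that of its Euclidean average with any competitor. By strict convexity, the map is the unique minimizer of the $p$-energy, and its regularity follows. The radius of the ball is explicit and independent of $p\ge 2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $m\ge2$, possibly with boundary, and let $N$ be a compact Riemannian manifold without boundary, isometrically embedded in $\mathbb{R}^k$. We fix $p\ge2$, and $\Omega$ always denotes an open subset of the interior of $M$. The $p$-energy of $u\in W^{1,p}(\Omega,\mathbb{R}^k)$ is
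$$E_p(u)=\frac1p\int_\Omega|\nabla u|^p\,dg ,$$
and $W^{1,p}(\Omega,N)$ consists of those $u$ which take their values in $N$ almost everywhere. Two maps agree on $\partial\Omega$ if their difference lies in $W^{1,p}_0(\Omega,\mathbb{R}^k)$. A map $u\in W^{1,p}(\Omega,N)$ is called minimizing if $E_p(u)\le E_p(v)$ for every $v\in W^{1,p}(\Omega,N)$ agreeing with it on $\partial\Omega$. It is called (weakly) $p$-harmonic if
\begin{equation}\label{weak}
\int_\Omega|\nabla u|^{p-2}\Bigl(\nabla u\cdot\nabla\varphi-A(u)(\nabla u,\nabla u)\cdot\varphi\Bigr)\,dg=0
\end{equation}
for every $\varphi\in W^{1,p}_0\cap L^\infty(\Omega,\mathbb{R}^k)$. Here $A$ is the second fundamental form of $N$, with the sign for which geodesics satisfy $-\gamma''=A(\gamma)(\gamma',\gamma')$. Writing $\partial_1,\dots,\partial_m$ for the derivatives along a local orthonormal frame of $M$, we have set
$$\nabla u\cdot\nabla\varphi=\sum_i\partial_iu\cdot\partial_i\varphi,\qquad A(u)(\nabla u,\nabla u)=\sum_iA(u)(\partial_iu,\partial_iu).$$

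\medskip

For $p=2$, weak solutions with values in a small geodesic ball are smooth by S. Hildebrandt, H. Kaul and K.-O. Widman \cite{HKW}, and are determined by their boundary values by W. J\"ager and H. Kaul \cite{JK}. For general $p$, R. Hardt and F. Lin \cite{HL} and S. Luckhaus \cite{Lu} established the partial regularity of minimizing maps, M. Fuchs \cite{Fu} proved that stationary maps with small range are regular, and A. Fardoun \cite{Fa} treated weak solutions with values in a hemisphere. Uniqueness and regularity of weak solutions with small range in an arbitrary target are due to A. Fardoun and R. Regbaoui \cite{FR}. Their method was later adapted to perturbed energies by T. Adamowicz, J. J\"a\"askel\"ainen and A. Koski \cite{AJK}.

\medskip

The purpose of this paper is to give a simpler proof of the two theorems of \cite{FR}. By the tubular neighborhood theorem, we can fix $\tau>0$ such that
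\begin{equation}\label{tau}
\operatorname{dist}(y+\tau\nu,N)=\tau\quad\text{for all $y\in N$ and all unit vectors $\nu\perp T_yN$.}
\end{equation}
We put $\varepsilon_0=\tau/3$, and denote by $B(P_0,\varepsilon_0)$ the geodesic ball of $N$ with center $P_0$ and radius $\varepsilon_0$.

\begin{theo}\label{uniq}
Suppose that $M$ has a nonempty smooth boundary. Let $u,v\in W^{1,p}(M,N)$ be $p$-harmonic maps with values in $B(P_0,\varepsilon_0)$, for some $P_0\in N$. If $u=v$ on $\partial M$, then $u=v$ on $M$.
\end{theo}

The same argument leads to the regularity theorem.

\begin{theo}\label{reg}
Let $u\in W^{1,p}(\Omega,N)$ be a $p$-harmonic map with values in $B(P_0,\varepsilon_0)$, for some $P_0\in N$. Then $u$ is minimizing in $\Omega$, and $u\in C^{1,\alpha}_{\rm loc}(\Omega,N)$ for some $0<\alpha<1$.
\end{theo}

These statements are slightly stronger than those of \cite{FR}, where the radius depends on $p$ and minimality is obtained among maps into the small ball. Our radius is not optimal: for the unit sphere it is $1/3$, while any radius below $\pi/2$ is admissible \cite{Fa}.

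\medskip

The proof of uniqueness in \cite{FR} subtracts the equations for $u$ and $v$. To control the difference, it uses a stability inequality, monotonicity and continuity estimates for $X\mapsto|X|^qX$, and a comparison of the second fundamental forms at two points of $N$. Regularity then requires a constrained minimization problem, a maximum principle for its solution, and the theorem of Fuchs. We use only the equation for $u$, and test it once, to obtain
$$E_p(u)\le E_p\Bigl(\frac{u+v}2\Bigr)$$
for every competitor $v$. The average is taken in $\mathbb{R}^k$ and need not lie in $N$. Uniqueness and minimality then follow together from the convexity of $E_p$, as they would for a flat target.

\medskip

The ingredients have precedents. Our test function has two terms. The first, $v-u$, is handled by the fact that the normal component of a chord of $N$ is quadratically small (see H. Federer \cite{Fe}). T. Colding and W. Minicozzi \cite{CM} used it in this way in their energy convexity theorem for harmonic maps of small energy on a disk; see also \cite[Section 2]{LL}. The second term is the function from which the stability inequality of \cite{FR} is derived. For sphere-valued maps, direct proofs that suitable solutions are minimizing appear in \cite{Ho}, \cite[Theorem 5.1]{INSZ} and \cite[Lemma 5.6]{Vi}, and comparing the $p$-energy with a weighted Dirichlet energy is a familiar device in that setting.

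\medskip

Section 2 contains the midpoint inequality and the proof of Theorem \ref{uniq}; it uses none of the results cited above. In Section 3 we deduce Theorem \ref{reg} with the help of the general theory of minimizing maps.

\section{The midpoint inequality and uniqueness}

A dilation of $\mathbb{R}^k$ preserves $p$-harmonicity and multiplies all energies by the same constant. We therefore assume for the rest of the paper that $\tau=1$. Since the Euclidean distance does not exceed the geodesic distance, a map $u$ with values in $B(P_0,\varepsilon_0)$ then satisfies $|u-P_0|\le1/3$. The geometry of $N$ enters only through the following standard estimate.

\begin{lem}\label{chord}
For all $y,z\in N$ and $X\in T_yN$,
$$|A(y)(X,X)\cdot(z-y)|\le\tfrac12|X|^2|z-y|^2 .$$
\end{lem}

\begin{proof}
Write $A(y)(X,X)=a\nu$, where $a\ge0$ and $\nu$ is a unit normal at $y$. By \eqref{tau} we have $|z-y\pm\nu|^2\ge1$, that is,
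$$|\nu\cdot(z-y)|\le\tfrac12|z-y|^2\quad\text{for all } z\in N.$$
It remains to see that $a\le|X|^2$. For this, apply the last inequality to the points $y+tX-\frac12t^2a\nu+o(t^2)$ of the geodesic with initial velocity $X$, divide by $t^2$, and let $t\to0$.
\end{proof}

\begin{prop}\label{mid}
Let $u\in W^{1,p}(\Omega,N)$ be $p$-harmonic, with $|u-P_0|\le1/3$ for some $P_0\in N$. Let $v\in W^{1,p}(\Omega,N)$ be any map agreeing with $u$ on $\partial\Omega$. Then
\begin{equation}\label{midpoint}
E_p(u)\le E_p\Bigl(\frac{u+v}2\Bigr).
\end{equation}
Consequently $E_p(u)<E_p(v)$, unless $\nabla u=\nabla v$ almost everywhere.
\end{prop}

\begin{proof}
Set $w=v-u$, $f=(u+v)/2=u+w/2$, and
$$\varphi=w-|w|^2(u-P_0).$$
This function is admissible in \eqref{weak}, because $w\in W^{1,p}_0\cap L^\infty$ and $u\in W^{1,p}\cap L^\infty$. Using $|u-P_0|\le1/3$ and then $\frac23st\le\frac49s^2+\frac14t^2$, we find almost everywhere
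\begin{align*}
\nabla u\cdot\nabla\varphi
&=\nabla u\cdot\nabla w-|w|^2|\nabla u|^2-2\sum_i(w\cdot\partial_iw)\bigl((u-P_0)\cdot\partial_iu\bigr)\\
&\le\nabla u\cdot\nabla w-|w|^2|\nabla u|^2+\tfrac23|w||\nabla u||\nabla w|\\
&\le\nabla u\cdot\nabla w+\tfrac14|\nabla w|^2-\tfrac59|w|^2|\nabla u|^2 .
\end{align*}
Lemma \ref{chord} with $y=u$ and $X=\partial_iu$, applied to $z=v$ and to $z=P_0$, gives
$$-A(u)(\nabla u,\nabla u)\cdot\varphi\le\tfrac12|\nabla u|^2|w|^2\bigl(1+|u-P_0|^2\bigr)\le\tfrac59|w|^2|\nabla u|^2 .$$
The sum of these two estimates is
$$\nabla u\cdot\nabla\varphi-A(u)(\nabla u,\nabla u)\cdot\varphi\le\nabla u\cdot\nabla w+\tfrac14|\nabla w|^2=|\nabla f|^2-|\nabla u|^2 .$$
Multiply by $|\nabla u|^{p-2}$ and integrate. The left side vanishes by \eqref{weak}, so H\"older's inequality yields
$$\|\nabla u\|_{L^p}^p\le\int_\Omega|\nabla u|^{p-2}|\nabla f|^2\,dg\le\|\nabla u\|_{L^p}^{p-2}\,\|\nabla f\|_{L^p}^2 ,$$
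and \eqref{midpoint} follows. Finally, if $\nabla u\ne\nabla v$ on a set of positive measure, the strict convexity of $X\mapsto|X|^p$ gives
$$E_p(u)\le E_p(f)<\tfrac12E_p(u)+\tfrac12E_p(v),$$
and hence $E_p(u)<E_p(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Proposition \ref{mid} applies in the interior of $M$ to both pairs $(u,v)$ and $(v,u)$. We cannot have both $E_p(u)<E_p(v)$ and $E_p(v)<E_p(u)$, so $\nabla u=\nabla v$ almost everywhere. Thus $u-v$ is constant, and the constant is zero because $u=v$ on $\partial M$.
\end{proof}

\section{Regularity of maps with small range}

Proposition \ref{mid} places our maps within the theory of minimizers. We recall two facts from that theory, neither of which involves any assumption on the range. Let $u\in W^{1,p}(\Omega,N)$ be minimizing and let $x_0\in\Omega$. Denote by $r$ the distance to $x_0$ and, for small $\rho>0$, set
$$D_\rho=\{r<\rho\},\qquad\theta(\rho)=\rho^{p-m}\int_{D_\rho}|\nabla u|^p\,dg .$$

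\begin{itemize}
\item[(a)] \emph{Monotonicity} \cite[Lemma 4.1 and Section 7]{HL}. If $p<m$, there are $C,\rho_0>0$ such that, for $0<\sigma<\rho\le\rho_0$,
$$e^{C\sigma}\theta(\sigma)+\int_{D_\rho\setminus D_\sigma}r^{p-m}|\nabla u|^{p-2}|\partial_ru|^2\,dg\le e^{C\rho}\theta(\rho).$$
\item[(b)] \emph{Regularity at points of zero density} \cite[Sections 2, 3 and 7]{HL}. There is $\alpha\in(0,1)$, independent of $x_0$, such that if $\theta(\rho)\to0$ as $\rho\to0$, then $u$ is $C^{1,\alpha}$ near $x_0$.
\end{itemize}

\medskip

It remains to check that the density vanishes. This is known for minimizers with small range \cite{Fu}, but we include the short proof. The idea of combining monotonicity with the convexity of the squared distance is used in \cite{GS} and \cite[Section 2]{GX}.

\begin{prop}\label{dens}
Let $u\in W^{1,p}(\Omega,N)$ be a minimizing $p$-harmonic map, with $|u-P_0|\le1/3$ for some $P_0\in N$. Then $\lim_{\rho\to0}\theta(\rho)=0$ at every $x_0\in\Omega$.
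\end{prop}

\begin{proof}
For $p\ge m$ this follows from the integrability of $|\nabla u|^p$, so let $p<m$. By (a), $\theta$ is bounded near $0$ and the integral
$$I(\rho)=\int_{D_\rho}r^{p-m}|\nabla u|^{p-2}|\partial_ru|^2\,dg$$
is finite. In particular $I(\rho)\to0$ as $\rho\to0$.

Let $\eta$ be the continuous function equal to $1$ on $D_\rho$, equal to $0$ outside $D_{2\rho}$, and affine in $r$ in between. Take $\varphi=\eta(u-P_0)$ in \eqref{weak}. Since $|A(u)(\nabla u,\nabla u)\cdot(u-P_0)|\le\frac1{18}|\nabla u|^2$ by Lemma \ref{chord}, we get
$$\frac{17}{18}\int_{D_\rho}|\nabla u|^p\,dg\le\frac1{3\rho}\int_{D_{2\rho}\setminus D_\rho}|\nabla u|^{p-2}|\partial_ru|\,dg .$$
By H\"older's inequality, the last integral is at most
$$\bigl((2\rho)^{m-p}I(2\rho)\bigr)^{\frac12}\,\bigl((2\rho)^{m-p}\theta(2\rho)\bigr)^{\frac{p-2}{2p}}\,\operatorname{vol}(D_{2\rho})^{\frac1p}.$$
As $\operatorname{vol}(D_{2\rho})=O(\rho^m)$ and $\theta$ is bounded, this is $O\bigl(\rho^{m-p+1}I(2\rho)^{1/2}\bigr)$. Therefore $\theta(\rho)=O\bigl(I(2\rho)^{1/2}\bigr)$, which tends to $0$.
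\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
The map $u$ is minimizing by Proposition \ref{mid}. By Proposition \ref{dens} and (b), it is $C^{1,\alpha}$ near every point of $\Omega$.
\end{proof}

\end{document}
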